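\documentclass[aps,preprint]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\cM}{{\cal M}}
\newcommand{\cP}{{\cal P}}
\newcommand{\cK}{{\cal K}}
\newcommand{\cA}{{\cal A}}
\newcommand{\cN}{{\cal N}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\eps}{\varepsilon}
\newcommand{\lie}[1]{{:}#1{:}}
\begin{document}

\title{Symplectic Integration of Hamiltonian Systems using One Polynomial Kick per Turn}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Long-term tracking requires a substitute for the truncated one-turn map that is exactly symplectic and cheap to iterate. In $n$ degrees of freedom, refactorizing a map of order $P$ into polynomial kicks takes of the order of $P^n$ factors. We show that almost all this work can be moved into a polynomial change of variables, which is applied only before the first turn and after the last. If the linear part is nonresonant, one kick per turn remains, whatever $n$ and $P$ are. In six or more phase space dimensions, one kick also suffices at every order for almost every stable map on a single nonlinear resonance. In general the number of kicks is at most the number of resonances, and for a diagonalizable linear part the cost per turn is optimal up to a factor depending only on $n$. For analytic maps with Diophantine tunes, the error of the one-kick method can be made exponentially small.
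\end{abstract}

\maketitle

\section{Introduction}

To judge the stability of a storage ring, one follows particles for millions of turns. This is done most quickly by iterating the one-turn map of the ring. That map is known only up to some order $P$, and its truncated Taylor series is not symplectic, so that iterating the series produces artificial growth or damping. One therefore looks for an exactly symplectic map with the same expansion. Polynomial maps are attractive for this purpose because they are explicit and have no singularities.

Several such refactorizations are known \cite{review}. Rangarajan \cite{rang1} wrote a map of order 4 as a linear map followed by 7 polynomial maps in two dimensions, and by 23 in six dimensions (see also \cite{rang2,blanes}). He required the new coefficients to be polynomials in the old ones, so that they cannot diverge, and sought to keep the number of factors small. Another class of methods uses kicks in several directions, also called jolts \cite{irwin,dragtabell}. L{\o}w, Pereira, Peters and Wold \cite{lppw} confirmed a conjecture of Dragt and Abell in six dimensions for $P\le12$. Their result gives $\lceil (P+3)(P+4)(P+5)/60\rceil$ kicks, that is, 9 at order 4 and 68 at order 12.

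No better choice of kicks can stop this growth. In $n$ degrees of freedom the map has of the order of $P^{2n}$ coefficients and a kick has of the order of $P^n$. Any refactorization of a general map into kicks therefore has at least of the order of $P^n$ factors, and the above methods evaluate every factor on every turn.

In this paper, we avoid this bound by arranging that most factors cancel between successive turns. The integrator is still a polynomial symplectic map of the original phase space that agrees with the given map to order $P$. But the number of kicks evaluated per turn is now governed by the resonances of the linear part, and without resonances it is one. For the six dimensional problem of Ref.~\cite{rang1}, with a stable linear part having distinct eigenvalues, one kick per turn is enough unless two resonances of order 3 or 4 cross, and four are always enough. We also prove a matching lower bound on the cost per turn and an error bound valid at all orders.

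Conjugating a cheap map by a fixed change of variables is known as processing. It goes back to Butcher \cite{butcher} and is widely used to raise the order of integrators in the step size \cite{wisdom,bcr}. In the nonresonant case our mechanism is the one Guillemin and Uribe \cite{gu} used for flows: a potential that is even in each variable has one coefficient for each Birkhoff invariant. On a resonance we use the idea of simplifying a normal form by means of its leading nonlinear term, as was done for planar maps in Ref.~\cite{gg}. Our contribution is the resulting polynomial integrator, the number of kicks it needs on and near resonances, and the bounds on its cost and error.

\section{Preliminaries}

Let $z=(q_1,\ldots,q_n,p_1,\ldots,p_n)$, and let $\lie{f}g=[f,g]$ denote the Poisson bracket. Symplectic maps act on functions by substitution. In a product the leftmost factor acts first on the particle, and $\cA e^{:f:}\cA^{-1}=e^{:\cA f:}$. A symplectic map that fixes the origin has a Dragt--Finn factorization \cite{finn}
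\begin{equation}
\cM=\hat M e^{:f_3:}e^{:f_4:}\cdots .
\end{equation}
Here $\hat M$ is the linear part, with matrix $M$, and $f_d$ belongs to the space $H_d$ of homogeneous polynomials of degree $d$. We denote the coefficients of $f_3,\ldots,f_P$ by $a_1,a_2,\ldots$.

Two maps agree to order $P$, written $\cM\simeq\cM'$, if they have the same $M,f_3,\ldots,f_P$. Equivalently, $\cM z-\cM' z=O(|z|^P)$. By the Campbell--Baker--Hausdorff (CBH) theorem,
\begin{equation}
\cM\simeq\hat M e^{:f:},\qquad f\in H_3+\cdots+H_P ,
\end{equation}
where $f$ is unique and its coefficients are polynomials in the $a_i$. Terms of degree above $P$ are dropped from all CBH series.

A \emph{direction} is a set $x=(x_1,\ldots,x_n)$ of independent linear functions of $z$ with $[x_i,x_j]=0$. Thus $x$ consists of the first $n$ components of $Bz$ for a symplectic matrix $B$. A \emph{kick} is a map $e^{:h:}$ in which $h$ is a polynomial in $x$. Since $[h,z]$ is again a function of $x$, the series terminates:
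\begin{equation}
e^{:h:}z=z+[h,z].
\end{equation}
A kick is therefore a polynomial symplectic map, and so is its inverse $e^{-:h:}$. If $h$ has degree $P$, evaluating it takes $O(P^n)$ arithmetic operations. Constants in such counts depend only on $n$.

Next we recall the notion of resonance. Let $S$ be the semisimple part of $M$ in its Jordan decomposition. There are complex linear coordinates $u_i,v_i$ with $[u_i,v_j]=-\ii\delta_{ij}$ and $[u_i,u_j]=[v_i,v_j]=0$, such that $\hat Su_i=\lambda_iu_i$ and $\hat Sv_i=\lambda_i^{-1}v_i$. We put $I_i=u_iv_i$. We call $M$ \emph{stable} if, in suitable real canonical coordinates, it acts in each plane as
\begin{equation}\label{rot}
\begin{pmatrix}\cos\theta_i&\sin\theta_i\\-\sin\theta_i&\cos\theta_i\end{pmatrix}.
\end{equation}
We then use these coordinates and take $u_i=(q_i+\ii p_i)/\sqrt2$, $v_i=(q_i-\ii p_i)/\sqrt2$ and $\lambda_i=e^{-\ii\theta_i}$.

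In multi-index notation, a \emph{resonance} is a vector $k\in\mathbb Z^n$ with $\lambda^k=1$. Its order is $|k|=\sum_i|k_i|$. Let $R_P$ be the number of resonances of order at most $P$, including $k=0$. Thus $R_P=1$ in the nonresonant case.

A monomial $u^\alpha v^\beta$ is called resonant if $\alpha-\beta$ is a resonance. The resonant monomials of degree $d$ span a space $H_d^0$, and $\Pi$ denotes the projection that deletes all other monomials. Both depend only on the real matrix $S$, so spanning statements about them can be checked over the complex numbers. On the span of the nonresonant monomials, $\hat M^{-1}-1$ is invertible, since its eigenvalues there are $\lambda^{\beta-\alpha}-1\ne0$.

Finally, let $\mu_P$ be the largest number of resonant monomials that share one value of $m=\alpha+\beta$ with $|m|\le P$. For given $m$ the monomial is determined by $\alpha-\beta$, and so
\begin{equation}
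1\le\mu_P\le R_P .
\end{equation}

\section{Symplectic Integration Using Processed Polynomial Maps}

We seek a refactorization of the form
\begin{equation}\label{form}
\cM\simeq\cP=\cA\,\cK\,\cA^{-1},\qquad
\cK=\hat M e^{:h_1:}\cdots e^{:h_\kappa:}.
\end{equation}
The \emph{kernel} $\cK$ contains $\kappa$ kicks, and the \emph{processor} $\cA$ is also a product of kicks. Then $\cP$ is polynomial and exactly symplectic, and the map for $N$ turns is exactly
\begin{equation}\label{iterate}
\cP^N=\cA\,\cK^N\cA^{-1}.
\end{equation}
Only the kernel is iterated, so the aim is to make $\kappa$ small.

It is enough to find the processor in the form $e^{:\chi:}$ with $\chi=\chi_3+\cdots+\chi_P$. Part~1 of the Appendix converts this into a product $\cA\simeq e^{:\chi:}$ of $O(P^n)$ kicks whose coefficients are polynomials in those of $\chi$. Equation~(\ref{form}) then becomes
\begin{equation}\label{main}
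e^{:\hat M^{-1}\chi:}\,e^{:h_1:}\cdots e^{:h_\kappa:}\,e^{-:\chi:}\simeq e^{:f:}.
\end{equation}

We begin with the example worked out in Ref.~\cite{rang1}, where $n=1$, $P=4$ and
\begin{align}
f_3&=a_1q^3+a_2q^2p+a_3qp^2+a_4p^3,\nonumber\\
f_4&=a_5q^4+a_6q^3p+a_7q^2p^2+a_8qp^3+a_9p^4 .
\end{align}
Let $M$ be the rotation (\ref{rot}) with $R_4=1$, and take a single quartic kick $h$. The terms of degree 3 and 4 in Eq.~(\ref{main}) are
\begin{equation}\label{order4}
(\hat M^{-1}-1)\chi_3=f_3,\qquad
(\hat M^{-1}-1)\chi_4+h=f_4+\tfrac12[f_3,\chi_3].
\end{equation}
The first equation determines $\chi_3$. The second can be solved for $\chi_4$ provided that $h$ and the right hand side have the same coefficient of $I^2$. Since $\Pi q^4=\frac32I^2$, we can take $h=bq^4$. Expanding in $u,v$ and using $(e^{\ii\phi}-1)^{-1}=-\frac12-\frac{\ii}{2}\cot\frac\phi2$, we find
\begin{align}\label{b}
b={}&a_5+\tfrac13a_7+a_9+\tfrac38\left[(a_1-a_3)^2+(a_2-a_4)^2\right]\cot\tfrac{3\theta}2\nonumber\\
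&+\tfrac18\left[(3a_1+a_3)^2+(a_2+3a_4)^2\right]\cot\tfrac\theta2 .
\end{align}
One turn now consists of the rotation followed by $p\to p+4bq^3$, in place of seven polynomial maps.

We now turn to arbitrary $n$, $P$ and $M$. Fix directions $x^{(1)},\ldots,x^{(\kappa)}$, and let $W_d^{(j)}$ be the space of homogeneous polynomials of degree $d$ in $x^{(j)}$. By the CBH theorem, the part of Eq.~(\ref{main}) of degree $d$ reads
\begin{equation}\label{homol}
(\hat M^{-1}-1)\chi_d+h_{1,d}+\cdots+h_{\kappa,d}=y_d,\qquad h_{j,d}\in W_d^{(j)} .
\end{equation}
The coefficients of $y_d$ are polynomials in the $a_i$ and in the unknowns of lower degree. Suppose that
\begin{equation}\label{span}
\Pi\left(W_d^{(1)}+\cdots+W_d^{(\kappa)}\right)=H_d^0,\qquad 3\le d\le P .
\end{equation}
Then the kicks can match the resonant part of $y_d$, and $\chi_d$ absorbs what is left. Hence the left side of Eq.~(\ref{homol}) is a linear operator onto $H_d$. We fix a right inverse for it and solve for $d=3,4,\ldots,P$ in turn. All coefficients obtained in this way are polynomials in the $a_i$.

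It remains to satisfy Eq.~(\ref{span}). This condition says that certain minors do not vanish, and these minors are polynomials in the symplectic matrices that define the directions. The real symplectic group is connected and is Zariski dense in the complex one. So if the condition holds for one choice of complex directions, it holds for almost every choice of real ones.

Take distinct primes $\ell_1,\ldots,\ell_n$ and put $x_i^{(j)}=u_i+\ell_i^{\,j-1}v_i$. Then
\begin{equation}
(x^{(j)})^m=\sum_{\beta\le m}\binom m\beta(\ell^\beta)^{j-1}u^{m-\beta}v^\beta .
\end{equation}
At most $\mu_P$ terms survive the projection $\Pi$, and the numbers $\ell^\beta$ are distinct. For $j=1,\ldots,\mu_P$ we thus have a Vandermonde system, which can be solved for each resonant monomial. This proves Eq.~(\ref{span}) with $\kappa=\mu_P$.

These directions treat the planes separately. On a single resonance, a direction that couples the planes does the work of $2^{n-1}$ of them, as we show in part~2 of the Appendix. Together these arguments give our first result.

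\medskip\noindent\textbf{Result 1.} \emph{Let $M$ be any symplectic matrix, let $P\ge3$, and let $\kappa=\mu_P\le R_P$. If all resonances of order at most $P$ are multiples of one resonance, we may instead take $\kappa=\lceil R_P/2^{n-1}\rceil$. For almost every choice of the $\kappa$ directions, every map $\cM$ with linear part $M$ has a refactorization (\ref{form}) in which each $h_j$ has degree at most $P$, the processor has $O(P^n)$ kicks, and all coefficients are polynomials in the $a_i$. In particular, one kick suffices if $R_P=1$.}
\medskip

For a stable map with $R_P=1$ we can simply take $x=q$, because $\Pi q^{2l}=2^{-|l|}\binom{2l}{l}I^l$. If $\Pi y_d=\sum_lc_lI^l$, a solution of Eq.~(\ref{homol}) is
\begin{equation}\label{explicit}
h_{1,d}=\sum_lc_l\,2^{|l|}\binom{2l}{l}^{-1}q^{2l},\qquad
\chi_d=(\hat M^{-1}-1)^{-1}(y_d-h_{1,d}).
\end{equation}

The last expression diverges as the tunes approach a resonance, just as the Birkhoff normal form does. Result~1 allows us to remove such divergences. For stable maps, Eq.~(\ref{span}) depends on $\theta$ only through the set of resonances of order at most $P$, and there are finitely many such sets. For given $\kappa$, one choice of directions therefore serves all $\theta$ for which Result~1 requires at most $\kappa$ kicks. Let $X(\theta)$ be the real matrix of the left side of Eq.~(\ref{homol}). Its entries are trigonometric polynomials, and it has full row rank at all these $\theta$. With the right inverse $X^T(XX^T)^{-1}$, the kernel and the processor are real analytic in $\theta$ on an open set containing all of them, including the resonant values.

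On a fixed resonance, the number of kicks in Result~1 still grows with $P$. It need not do so if we also make use of the leading nonlinear term. Suppose that the resonances are exactly the multiples of one vector $k$ with $|k|\ge3$. By the recursion used above, with an arbitrary resonant polynomial in place of the kicks, $\cM$ is conjugate to order $P$ to its normal form
\begin{equation}\label{nf}
\cN=\hat Me^{:g:},\qquad g=g_3+g_4+\cdots,\quad g_d\in H_d^0 .
\end{equation}
If $|k|\ge4$, then $g_3=0$. If $|k|\ge5$, then also $g_4=\frac12I\cdot TI$, where the real symmetric matrix $T$ describes the dependence of the tunes on amplitude.

\medskip\noindent\textbf{Result 2.} \emph{Let $n\ge3$, and let $M$ be stable with resonances as just described. For almost all $f_3,f_4$, and for arbitrary $f_5,f_6,\ldots$, the refactorization (\ref{form}) exists with $\kappa=1$ at every order $P$. For $|k|=3$ it is enough that $g_3\ne0$, and for $|k|\ge5$ it is enough that $k\cdot Tk\ne0$.}
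\medskip

The proof is in part~3 of the Appendix. Here we do not claim that the coefficients are polynomials in the $a_i$. Some condition on the nonlinear terms is unavoidable, as Result~3 below shows.

We next ask whether other kinds of maps could do better. Counting Lie transformations does not settle this. In fact, if the linear factor may be changed, then for all $n$, $P$ and $M$ one can write $\cM\simeq\hat M'e^{:h_1:}e^{:h_2:}$ with just two polynomial maps (part~4 of the Appendix). But each of these two is as costly to evaluate as a processor. We therefore count arithmetic operations, and we allow any kernel that is computed by a fixed sequence of additions, subtractions, multiplications and divisions with arbitrary real constants. Such a kernel \emph{represents} $\cM$ if it has a fixed point, at which no division by zero occurs, about which it is symplectically conjugate to $\cM$ to order $P$. This includes every polynomial refactorization, with or without a processor.

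\medskip\noindent\textbf{Result 3.} \emph{There is a constant $c>0$, depending only on $n$, with the following property. For every $M$ that is diagonalizable over $\mathbb C$ and every $P\ge2n+8$, there is a map $\cM$ with linear part $M$ such that every kernel representing $\cM$ uses at least $cR_PP^n$ operations. If the kernel is a product of linear maps and kicks of any degree, it contains at least $cR_P$ kicks.}
\medskip

The kernel of Result~1 has at most $R_P$ kicks and uses $O(R_PP^n)$ operations. In the worst case over the nonlinear terms, both counts are therefore optimal up to a constant factor, for every set of tunes. The proof is in part~5 of the Appendix.

Finally we consider the error. Since $\cP\simeq\cM$, the error in one turn is $O(|z|^P)$, as in Ref.~\cite{rang1}. In the one-kick method we can also control how the constant depends on $P$. Write $|z|=\max_i\max(|u_i|,|v_i|)$.

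\medskip\noindent\textbf{Result 4.} \emph{Let $\cM$ be analytic near the origin, with a stable linear part. Suppose that $|e^{\ii k\cdot\theta}-1|\ge\gamma|k|^{-\tau}$ for all $k\ne0$, where $\gamma,\tau>0$, and put $\sigma=2\tau+2n+9$. Let $\cP$ be the one-kick integrator given by Eq.~(\ref{explicit}) and part~1 of the Appendix. Then there is a constant $C$, independent of $P$, such that}
\begin{equation}\label{error}
|\cP z-\cM z|\le(CP^\sigma|z|)^P\qquad\text{whenever}\quad CP^\sigma|z|\le1 .
\end{equation}

For a small radius $\rho$, the choice $P=\lfloor(eC\rho)^{-1/\sigma}\rfloor$ gives an error of at most $e^{-P}$ on $|z|\le\rho$. This is exponentially small in a power of $1/\rho$, and the cost is still one kick per turn. Estimates of this type are familiar for the Birkhoff normal form \cite{bmt}. Here the estimate holds for a map that is polynomial and exactly symplectic. The proof is in part~6 of the Appendix, and we have not tried to optimize $\sigma$.

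\section{Applications}

We first consider the storage ring problem of Ref.~\cite{rang1}, namely a six dimensional map of order 4. Let $M$ be stable with distinct eigenvalues, which means that it has no resonance of order 1 or 2. There are three cases.

If there is no resonance of order 3 or 4 either, Eq.~(\ref{order4}) applies unchanged. Writing $\Pi(f_4+\frac12[f_3,\chi_3])=\sum_{i\le j}c_{ij}I_iI_j$, we obtain
\begin{equation}
\cK=\hat Me^{:h:},\qquad h=\tfrac23\sum_ic_{ii}q_i^4+\sum_{i<j}c_{ij}q_i^2q_j^2 .
\end{equation}
One turn consists of three plane rotations followed by $p_i\to p_i+\partial h/\partial q_i$.

If there is exactly one pair $\pm k$ of resonances of order 3 or 4, then $R_4=3$ and Result~1 gives $\kappa=\lceil3/4\rceil=1$. One kick in a coupled direction thus works on any isolated third or fourth order resonance, for all values of the $a_i$. Its coefficients remain analytic as the tunes cross the resonance.

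In all remaining cases four kicks suffice, because $\mu_4\le4$. To see this, let $k=\alpha-\beta$ be a nonzero resonance with $\alpha+\beta=m$ and $|m|\le4$. Then $k_i=\pm m_i$ for every $i$, since otherwise $|k|\le2$. If some $m_i$ equals 1, then $k=0$ does not occur, and reversing the sign of $k_i$ changes $k$ by a vector of order 2. So at most half of the sign patterns, of which there are at most eight, are resonant. If $m$ has only one nonzero entry, there are at most three resonant monomials. The only case left is $m=(2,2,0)$, up to order. Here $(2,2,0)$ and $(2,-2,0)$ cannot both be resonances, since $\lambda_1^2=\lambda_2^2=\pm1$ would force a repeated eigenvalue. So again there are at most three.

The gain increases with the order, as Table~\ref{tab} shows. Without resonances, the kick (\ref{explicit}) has $\binom{\lfloor P/2\rfloor+3}{3}-4$ coefficients. The number of kicks remains one on a single resonance of order greater than $P/2$ by Result~1, and on any single nonlinear resonance under the conditions of Result~2.

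\begin{table}[h]
\caption{Work per turn in six dimensions. The last two rows assume $R_P=1$.}\label{tab}
\begin{ruledtabular}
\begin{tabular}{lrrrrr}
Order $P$&4&6&8&10&12\\\hline
Coefficients $a_i$ of the map&182&896&2975&7980&18536\\
Polynomial maps per turn, Ref.~\cite{rang1}&23&--&--&--&--\\
Kicks per turn, Ref.~\cite{lppw}&9&17&29&46&68\\
Kicks per turn, present method&1&1&1&1&1\\
Coefficients of this kick&6&16&31&52&80
\end{tabular}
\end{ruledtabular}
\end{table}

As a second application, take the test map $\hat M\exp[\lie{(q+p)^3}]$ of Ref.~\cite{rang1}, with $\theta=\pi/3$. Its first resonance has order 6. Equation~(\ref{b}) gives $b=9\sqrt3$, so at order 4 the kernel is the rotation followed by $p\to p+36\sqrt3\,q^3$. Equation~(\ref{b}) can also be checked on the H\'enon map, for which $f_3=q^3/3$. The kernel rotates by $\theta-3bI$ to first order in $I$. This equals $\theta-\frac18(3\cot\frac\theta2+\cot\frac{3\theta}2)I$, which is the known detuning \cite{bazzani}.

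\section{Conclusions}

We have given a polynomial symplectic integrator whose cost per turn is set by the resonances of the linear map. It needs a single kick at any order in the nonresonant case and, for $n\ge3$, for almost every stable map on one nonlinear resonance. For every diagonalizable linear part, its worst-case cost is optimal up to a constant factor.

The processor must be evaluated whenever physical coordinates are wanted, so the saving is realized in long runs with occasional output. Like the earlier refactorizations, the method reproduces the map only to order $P$. Its higher order terms differ from theirs, and this may matter at large amplitudes. All our results are analytical, and we have made no tracking comparison.

\section*{Appendix}

\subsection*{1. The processor}

The following construction is a version of Irwin's kick factorization \cite{irwin}, arranged so that it can be estimated in part~6. In this part $u_i,v_i$ stand for $(q_i\pm\ii p_i)/\sqrt2$, whatever $M$ is. Consider the directions
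\[
x_i(\phi)=q_i\cos\phi_i+p_i\sin\phi_i=(e^{-\ii\phi_i}u_i+e^{\ii\phi_i}v_i)/\sqrt2 ,
\]
where each $\phi_i$ runs over $0,\pi/(d+1),\ldots,d\pi/(d+1)$. For $m=\alpha+\beta$ with $|m|\le d$, the binomial theorem and the orthogonality of roots of unity give
\begin{equation}\label{fourier}
u^\alpha v^\beta=\frac{2^{|m|/2}}{(d+1)^n}\binom m\alpha^{-1}\sum_\phi e^{\ii(\alpha-\beta)\cdot\phi}\,x(\phi)^m .
\end{equation}
This writes every real polynomial of degree at most $d$ as a sum of $(d+1)^n$ real kick generators $h_\phi$.

We start with the remainder $\psi=\chi$ and proceed in stages $s=0,1,\ldots$. At stage $s$, the remainder contains only terms of degree at least $2^s+2$. We apply Eq.~(\ref{fourier}) to its terms of degree at most $d=\min(P,2^{s+1}+1)$, and define the next remainder $\psi'$ by
\begin{equation}
e^{:\psi:}\simeq\Big(\prod_\phi e^{:h_\phi:}\Big)e^{:\psi':}.
\end{equation}
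Every bracket in the CBH series has degree at least $2^{s+1}+2$, and hence so does every term of $\psi'$. The remainder vanishes after at most $1+\log_2P$ stages. The product of all the kicks is $\cA$. It has $O(P^n)$ factors, whose coefficients are polynomials in those of $\chi$.

\subsection*{2. A single resonance at fixed order}

We use the classical duality between powers of linear forms and points, as in Ref.~\cite{lppw}. Pair polynomials in $u,v$ with polynomials in new variables $\xi,\eta$ by setting $\langle u^\alpha v^\beta,\xi^\alpha\eta^\beta\rangle=\alpha!\beta!$, with all other pairs of monomials giving zero. The transpose of multiplication by $u_i$ is $\partial/\partial\xi_i$, and the transpose of $\partial/\partial u_i$ is multiplication by $\xi_i$. The same holds for $v_i$ and $\eta_i$. For $F$ homogeneous of degree $d$,
\[
\langle(\xi\cdot u+\eta\cdot v)^d,F\rangle=d!\,F(\xi,\eta).
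\]

A direction $x$ determines the subspace $L$ of all $(\xi,\eta)$ for which $\xi\cdot u+\eta\cdot v$ is a combination of the $x_i$. The subspaces that arise are the Lagrangian ones, that is, those of dimension $n$ on which $\sum_id\xi_i\wedge d\eta_i$ vanishes. Since $W_d$ is spanned by powers of linear forms, $F$ annihilates $W_d$ exactly when it vanishes on $L$. So Eq.~(\ref{span}) says that no nonzero resonant $F$ of degree $d$ vanishes on all of $L_1,\ldots,L_\kappa$.

Put $J_i=\xi_i\eta_i$ and $w^k=\prod_{k_i>0}\xi_i^{k_i}\prod_{k_i<0}\eta_i^{-k_i}$. Suppose that the resonances of order at most $P$ are $\nu k$ with $|\nu|\le\nu_0$, so that $R_P=2\nu_0+1$. We may assume $k_1\ne0$. A resonant $F$ has the form
\begin{equation}\label{harm}
F=\sum_{|\nu|\le\nu_0}F_\nu(J)\,w^{\nu k}.
\end{equation}
On a level set $J=c$ with all $c_i>0$, the product $w^kw^{-k}$ is a nonzero constant. There $F$ is a Laurent polynomial in $w^k$, and it has fewer than $R_P$ nonzero roots unless every $F_\nu(c)$ vanishes.

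Let $L_j$ be given by $\eta=(1+\eps E^{(j)})\xi$, where $E^{(j)}$ is symmetric and vanishes outside its first row and column. For small $\eps$, the equations $J=c$ have a simple solution on $L_j$ near each point $\xi_i=s_i\sqrt{c_i}$, where $s_i=\pm1$. At this solution,
\begin{equation}
\frac{w^k}{w^{-k}}=\prod_i\Big(\frac{\xi_i}{\eta_i}\Big)^{k_i}
=1-\eps\Big[k_1E^{(j)}_{11}+\sum_{i\ge2}s_1s_iE^{(j)}_{1i}\frac{k_1c_i+k_ic_1}{\sqrt{c_1c_i}}\Big]+O(\eps^2).
\end{equation}
Choose $c$ so that no $k_1c_i+k_ic_1$ is zero. Then choose $E^{(j)}$ so that the square bracket equals $j+\sum_{i\ge2}s_1s_i2^{-i}$. These $\kappa2^{n-1}$ numbers are distinct.

For a small fixed $\eps\ne0$, the function $w^k$ thus takes at least $\kappa2^{n-1}$ nonzero values at points of $L_1\cup\cdots\cup L_\kappa$ with $J=c$. The same is true for all nearby $c$. If $\kappa2^{n-1}\ge R_P$ and $F$ vanishes on every $L_j$, then all $F_\nu$ vanish on an open set, and $F=0$. This completes the proof of Result~1.

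\subsection*{3. A single resonance at all orders}

Let $d_0=3$ if $|k|=3$ and $d_0=4$ otherwise, so that $g$ in Eq.~(\ref{nf}) begins with $g_{d_0}$. Suppose that the kernel $\hat Me^{:h:}$ has been conjugated, by a map with linear part 1, so as to agree with $\cN$ to order $d-1$. To order $d$ it then equals $\cN e^{:y:}$ with $y\in H_d$. Three changes are available that leave the lower orders untouched:
\begin{enumerate}
\item Adding an element of $W_d$ to $h$ adds the same element to $y$.
\item Conjugating by $e^{:\chi_d:}$ adds $(\hat M^{-1}-1)\chi_d$ to $y$.
\item For $d>d_0$, conjugating by $e^{:\psi:}$ with $\psi\in H^0_{d+2-d_0}$ adds $[\psi,g_{d_0}]$ to $y$, because $e^{:\psi:}$ commutes with $\hat M$.
\end{enumerate}
For $d\le d_0$ the first two can remove $y$ by part~2, since $R_{d_0}\le3<2^{n-1}$. For $d>d_0$ we need
\begin{equation}\label{span2}
\Pi W_d+[H^0_{d+2-d_0},g_{d_0}]=H_d^0 .
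\end{equation}
It suffices to find one complex direction for each $d$. Almost every real direction then works for all $d$ at once. In dual form, we must find a Lagrangian $L$ on which no nonzero resonant $F$ of degree $d$ vanishes, if $F$ annihilates the brackets in Eq.~(\ref{span2}).

\medskip\noindent\emph{The case $g_3=0$, $g_4=\frac12I\cdot TI$, $k\cdot Tk\ne0$.} This covers $|k|\ge5$, and we shall also use it for $|k|=4$. Put $t=Tk$. If $\alpha-\beta=\nu k$, then $[u^\alpha v^\beta,g_4]=-\ii\nu(t\cdot I)u^\alpha v^\beta$. In the notation of Eq.~(\ref{harm}), $F$ therefore annihilates the brackets exactly when
\begin{equation}\label{laplace}
\sum_it_i\frac{\partial^2}{\partial\xi_i\partial\eta_i}\big(F_\nu(J)w^{\nu k}\big)=0\qquad\text{for all }\nu\ne0 .
\end{equation}

We first normalize $k$ and $t$. The canonical substitution $(u_i,v_i)\to(v_i,-u_i)$ reverses the signs of $k_i$ and $t_i$, so we may assume that all $t_i\ge0$. We claim that the planes can be labelled so that
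\begin{equation}\label{pair}
t_1>0,\qquad|k_1+k_2|\ge2 .
\end{equation}
Suppose that some index has $t_i=0$ and $k_i\ne0$. We take it as index 2, take as index 1 one with $t_1k_1\ne0$, and use the substitution to give $k_2$ the sign of $k_1$. Otherwise $t_i>0$ whenever $k_i\ne0$, and it is enough to find two indices with $|k_i+k_j|\ge2$. If there were none, identities such as $2k_1=(k_1+k_2)+(k_1+k_3)-(k_2+k_3)$ would give $|k_i|\le1$ for all $i$. Neither $1$ nor $-1$ could occur twice, so $|k|\le2$, contrary to assumption.

Now let $L_\eps$ be the subspace
\begin{equation}
\xi_1=\xi_2=\zeta,\quad\eta_1+\eta_2=\eps(\zeta+\xi_3),\quad\eta_3=\xi_3+\eps\zeta,\quad\eta_i=\xi_i\ \ (i>3).
\end{equation}
It is Lagrangian, since $\sum_i\eta_id\xi_i$ is closed on it. Where $\zeta\ne0$ we can use $\zeta,J_1,\xi_3,\ldots,\xi_n$ as coordinates, and
\begin{equation}\label{actions}
J_1+J_2=\eps\zeta(\zeta+\xi_3),\qquad J_3=\xi_3(\xi_3+\eps\zeta),\qquad J_i=\xi_i^2\ \ (i>3).
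\end{equation}

Suppose that for every small $\eps\ne0$ some nonzero $F^\eps$ satisfies Eq.~(\ref{laplace}) and vanishes on $L_\eps$. By Eq.~(\ref{actions}) the $J_i$ are independent functions on $L_\eps$, so $F^\eps$ is not a polynomial in $J$ alone. Let $G^\eps$ be $F^\eps$ with the term $\nu=0$ removed, scaled to have norm one. Along a sequence $\eps\to0$ it converges to a nonzero polynomial $G=\sum_{\nu\ne0}G_\nu(J)w^{\nu k}$ that satisfies Eq.~(\ref{laplace}).

On $L_\eps$, the polynomial $G^\eps$ is a function of $J$. It therefore takes the same value at any two points with the same $J$. At $\eps=0$, the map
\[
(\zeta,\xi_3)\mapsto\big(\zeta(\zeta+\xi_3),\ \xi_3(\xi_3+\eps\zeta)\big)
\]
takes equal values at $(\zeta,\xi_3)$ and $(-\zeta-\xi_3,\xi_3)$. Its Jacobian is nonzero at both points if $\xi_3(2\zeta+\xi_3)\ne0$. By the implicit function theorem, such pairs of points persist for small $\eps$. Let $\varphi(\zeta)$ be the restriction of $G$ to $L_0$, with $J_1,\xi_3,\ldots,\xi_n$ fixed at nonzero values. Passing to the limit, we get
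\begin{equation}\label{reflect}
\varphi(\zeta)=\varphi(-\zeta-\xi_3).
\end{equation}

On $L_0$ we have $\eta_1=-\eta_2=J_1/\zeta$, so the term $G_\nu w^{\nu k}$ is proportional to $\zeta^{\nu(k_1+k_2)}$. Thus $\varphi$ is a Laurent polynomial with no constant term and, by Eq.~(\ref{pair}), with no two consecutive powers. The right side of Eq.~(\ref{reflect}) is regular at $\zeta=0$, so $\varphi$ is a polynomial. If it had degree $m>0$, then $\zeta^{m-1}$ would occur on the right of Eq.~(\ref{reflect}) but not on the left. Hence $\varphi=0$, and every $G_\nu$ vanishes when $J_1=-J_2$.

This is incompatible with Eq.~(\ref{laplace}). (The argument is an elementary case of the fact that a nonzero harmonic polynomial has no nonconstant nonnegative factor \cite{brelot}.) Take $\nu$ with $G_\nu\ne0$, and a monomial in $J_3,\ldots,J_n$ of highest degree occurring in $G_\nu$. Its coefficient is a nonzero form $\sum_{l=0}^mc_lJ_1^lJ_2^{m-l}$. We have
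\[
\frac{\partial^2}{\partial\xi_i\partial\eta_i}\big(J_i^lw^{\nu k}\big)=l\,(l+|\nu k_i|)\,J_i^{l-1}w^{\nu k}.
\]
Since the chosen monomial has highest degree, the terms $i\ge3$ in Eq.~(\ref{laplace}) do not contribute to its coefficient. For $0\le l<m$ we obtain
\[
t_1(l+1)(l+1+|\nu k_1|)\,c_{l+1}+t_2(m-l)(m-l+|\nu k_2|)\,c_l=0 .
\]
As $t_1>0$ and $t_2\ge0$, it follows that $c_0\ne0$ and $(-1)^lc_l/c_0\ge0$ for all $l$. So the form does not vanish at $(J_1,J_2)=(-1,1)$. This contradiction proves Eq.~(\ref{span2}) for some $L_\eps$.

\medskip\noindent\emph{The case $|k|=4$.} Now $g_4$ may also contain the two monomials with $\alpha-\beta=\pm k$. The minors expressing Eq.~(\ref{span2}) are polynomials in the coefficients of $g_4$. By the preceding case, for each $d$ and a suitable direction they do not all vanish identically. So for almost every $g_4$ there is a suitable direction for every $d$. Since $g_4$ is $\Pi f_4$ plus a function of $f_3$, this covers almost all $f_3,f_4$.

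\medskip\noindent\emph{The case $|k|=3$.} We may assume that all $k_i\ge0$ and $k_1>0$. Then $g_3=cu^k+c'v^k$ with $cc'\ne0$. Transposing the bracket, we see that $F$ must satisfy the second order equation $DF=0$, where
\[
D=\sum_{k_i>0}k_i\big(c'\,\xi_i\,\partial_\eta^{\,k-e_i}-c\,\eta_i\,\partial_\xi^{\,k-e_i}\big)
\]
and $e_i$ is the $i$th unit vector. Choose $\omega\ne0$ with $c\,\omega^3\ne c'$. Let $L_\eps$ be given by $\eta=(\omega+\eps E)\xi$, where $E_{12}=E_{21}=1$ and the other entries of $E$ vanish.

Suppose again that for each small $\eps\ne0$ a solution $F^\eps$ of norm one vanishes on $L_\eps$. All its terms have $\nu\equiv d\pmod2$. Reversing the signs of $\xi_2$ and $\eta_2$ therefore multiplies $F^\eps$ by $(-1)^{dk_2}$, so $F^\eps$ vanishes on $L_{-\eps}$ as well. Any limit $F\ne0$ thus satisfies $DF=0$ and $F(\xi,(\omega+\eps E)\xi)=O(\eps^2)$.

The subspace $L_0$ lies in the hypersurface $Y=\omega^3$, where $Y=\eta^k/\xi^k$. The deformation in $\eps$ is transverse to this hypersurface at a generic point, because $dY/d\eps=\omega^2(k_1\xi_2/\xi_1+k_2\xi_1/\xi_2)$. Moreover, $F$ is invariant under $(\xi_i,\eta_i)\to(s_i\xi_i,\eta_i/s_i)$ for all complex $s$ with $s^k=1$, and the images of $L_0$ under these maps fill an open piece of the hypersurface. Hence, locally, $F=(Y-\omega^3)^mZ$ with $m\ge2$ and with $Z$ not identically zero on the hypersurface. There the coefficient of $(Y-\omega^3)^{m-2}$ in $DF$ is
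\[
m(m-1)\,Z\,\omega^6\Big(\prod_{k_i>0}k_i^{k_i}\Big)\Big(\sum_{k_i>0}J_i\Big)\frac{c'-c\,\omega^3}{\eta^k}.
\]
This is not identically zero, which contradicts $DF=0$. Result~2 is proved.

\subsection*{4. Two polynomial maps}

Let $Q_1=p_1^2+\cdots+p_n^2$, $Q_2=q_1^2+2q_2^2+\cdots+nq_n^2$ and $\hat U_j=e^{:Q_j:}$. On $H_d$, the operators $\hat U_j^{\pm1}-1$ have the same image as the nilpotent operator $\lie{Q_j}$. A linear functional that vanishes on both images also vanishes on the image of $\lie{Q}$ for every $Q$ in the Lie algebra generated by $Q_1$ and $Q_2$. This algebra contains each $q_i^2$ and $p_i^2$, because $\lie{[Q_1,Q_2]}$ has distinct eigenvalues on them. The images of $\lie{q_i^2}$ and $\lie{p_i^2}$ span $H_d$, so the functional is zero.

Thus $(\hat U_1^{-1}-1)\chi^{(1)}_d+(1-\hat U_2)\chi^{(2)}_d$ takes all values in $H_d$. This expression is the linear term in the CBH series for the four middle factors in
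\[
\cA_1\hat U_1\cA_1^{-1}\cA_2\hat U_2\cA_2^{-1}\simeq
\hat U_1\,e^{:\hat U_1^{-1}\chi^{(1)}:}e^{-:\chi^{(1)}:}e^{:\chi^{(2)}:}e^{-:\hat U_2\chi^{(2)}:}\,\hat U_2 ,
\]
where $\cA_j\simeq e^{:\chi^{(j)}:}$ is given by part~1. Solving degree by degree, we can make this product agree with any map whose linear part is $\hat U_1\hat U_2$. Hence $\cM\simeq\hat M'e^{:h_1:}e^{:h_2:}$, with $\hat M'=\hat M\hat U_2^{-1}\hat U_1^{-1}$ and $h_j=\cA_jQ_j$. Both factors $e^{:h_j:}=\cA_j\hat U_j\cA_j^{-1}$ are polynomial maps, and their coefficients are polynomials in the $a_i$.

\subsection*{5. The lower bound}

We count parameters, as in Motzkin's bound for the evaluation of polynomials \cite{motzkin}, but modulo conjugation. Let $s=\lfloor P/(2n+8)\rfloor\ge1$ and $r_d=\dim H_d^0$. As test maps we take $\hat Me^{:f:}$ with $f$ real and in $H^0_{2s+2}+\cdots+H_P^0$.

Suppose that two test maps, with generators $f$ and $f'$, are conjugate to order $P$ by $\cA\simeq\hat Be^{:\chi:}$. On polynomials modulo terms of degree $P$ and higher, $\hat M$ is semisimple, $e^{:f:}$ is unipotent, and the two commute. By uniqueness of the Jordan decomposition, $\cA$ commutes with $\hat M$ and $f=\cA f'$ through degree $P$. So $\chi$ is resonant, and $B$ lies in the centralizer of $M$, which has dimension $r_2$. Only $\chi_3,\ldots,\chi_{P-2s}$ affect $f$. Each conjugacy class therefore has codimension at least
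\begin{equation}\label{codim}
\sum_{d=2s+2}^Pr_d-\sum_{d=2}^{P-2s}r_d
\end{equation}
in the family of test maps. Multiplication by $I_1^s$ shows that this is the number of resonant monomials with degree between $2s+2$ and $P$ that are not divisible by $I_1^s$.

We claim that the codimension can be taken to be at least $\Gamma=s^nR_{2s}/3$. Label the monomial $u^\alpha v^\beta$ by $k=\alpha-\beta$ and $l_i=\min(\alpha_i,\beta_i)$. Its degree is $|k|+2|l|$. If $n\ge2$, the resonant monomials with $|k|\le2s$, $s<l_2\le2s$ and $l_i<s$ for $i\ne2$ are all counted in Eq.~(\ref{codim}). There are $s^nR_{2s}$ of them.

If $n=1$, put $P'=P-2s\ge4s+4$. When $R_{P'}>1$, at least half of the nonzero resonances with $|k|\le P'$ have $|k|>P'/2$. Taking these with $l_1<s$ gives at least $sR_{P'}/3\ge\Gamma$ monomials. When $R_{P'}=1$, the map $\hat B$ and the terms $\chi_3,\ldots,\chi_{P'}$ all preserve $I_1$. We then restrict the test maps to those with $f$ a polynomial in $I_1$. They are pairwise nonconjugate and form a family of dimension at least $s\ge\Gamma$. This proves the claim.

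The ball $|k|\le P$ can be covered by $O(1)$ cubes of diameter at most $2s$. Each cube holds at most $R_{2s}$ resonances, because the difference of two resonances is a resonance. Hence $\Gamma\ge c_1R_PP^n$, with $c_1>0$ depending only on $n$.

Now consider a semialgebraic family of kernels with marked fixed points, depending on fewer than $\Gamma$ real parameters. For each value of the parameters, the test maps represented lie in one conjugacy class. Conjugacy to order $P$ is a semialgebraic condition. The dimension of a semialgebraic set is at most that of its projection plus the largest dimension of a fibre, and projection does not raise dimension \cite{bcr}. So the test maps represented by the family form a set of positive codimension. Countably many such families therefore leave some test map with $f\ne0$ unrepresented.

A sequence of $N_0$ operations involves at most $N_0$ constants, once operations on two constants have been carried out in advance. With the fixed point, this makes at most $(2n+1)N_0$ parameters if $N_0\ge1$. For each $N_0$ there are finitely many patterns of operations.

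Similarly, expand a product of linear maps and $\kappa\ge1$ kicks about a fixed point. Each kick, expanded about the point at which it is applied, is again a kick. Only its terms of degree 2 to $P$ matter, and all the linear maps can be moved to the left. The expansion to order $P$ thus depends on $O(\kappa P^n)$ parameters.

Finally, a linear kernel represents no test map with $f\ne0$. Hence there is a test map that requires $(2n+1)N_0\ge\Gamma$ and $\kappa\ge c_2\Gamma/P^n$, with $c_2>0$ depending only on $n$. This is Result~3.

\subsection*{6. The error estimate}

Here $c$ and $C$ denote positive constants that are independent of $P$ and may change from line to line. Let $\|g\|$ be the sum of the moduli of the coefficients of $g$ in $u,v$, and put $\|g\|_*=P^2\|g\|$. For polynomials of degree at most $P$ we have $\|[g,g']\|_*\le\|g\|_*\|g'\|_*$.

Consider a product of any number of Lie transformations whose generators have total norm $\delta$ in $\|\cdot\|_*$. Dynkin's form of its CBH series is majorized by $-\log(2-e^\delta)=\delta+O(\delta^2)$ \cite{bourbaki}. So there are absolute constants $C_0$ and $\delta_0\le1/C_0$ such that the nonlinear terms of the series have norm at most $C_0\delta^2$ when $\delta\le\delta_0$.

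The scaling $z\to rz$ multiplies the part of degree $d$ of every generator by $r^{d-2}$. All steps of our construction commute with this scaling, so we may rescale whenever convenient.

We first bound $f$. After scaling by a small $r$, the map $\hat M^{-1}\cM$ adds to each $u_i$ and $v_i$ a series of norm at most $Cr$. As an operator on polynomials modulo degree $P$, it differs from the identity by at most $(1+Cr)^P-1$. If $Pr$ is small, its logarithm $\lie{f}$ therefore has norm at most $CPr$. Applying $\lie f$ to $u_i$ and $v_i$ bounds the derivatives of $f$, and gives $\|f\|_*\le CP^3r$.

Next we bound $\chi$ and $h=h_1$. We have $\|q^{2l}\|=2^{|l|}$ and $4^{|l|}/\binom{2l}{l}\le\prod_i(2l_i+1)$. With $y=\sum_dy_d$, Eq.~(\ref{explicit}) and the Diophantine condition give
\[
2\|\chi\|_*+\|h\|_*\le\Omega\|y\|_*,\qquad\Omega=CP^{\tau+n}\ge1 .
\]
Equation~(\ref{main}) has the form $y=f-\Phi(y)$, where $\Phi$ collects the nonlinear CBH terms. Since $\hat M$ preserves the norm, $\|\Phi(y)\|_*\le C_0\Omega^2\|y\|_*^2$ as long as $\Omega\|y\|_*\le\delta_0$. If $\Omega^2\|f\|_*$ is below a small absolute constant, the iteration $y\to f-\Phi(y)$, started at zero, stays in the ball $\|y\|_*\le2\|f\|_*$. Each step fixes one more degree, so the iteration reaches the solution. For $r=cP^{-2\tau-2n-3}$ with $c$ small enough, we conclude that
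\[
2\|\chi\|_*+\|h\|_*\le\min(\delta_0,\tfrac12).
\]

We now bound the processor. Since $\|x(\phi)^m\|=2^{|m|/2}$, Eq.~(\ref{fourier}) shows that the kicks of stage $s$ have total norm at most $8^{2^s}$ times that of the remainder $\psi$. Let $\delta=\|\psi\|_*$, and rescale by $1/64$ just before this stage. This multiplies the norm of $\psi$ by at most $64^{-2^s}$. The kicks then have total norm at most $\delta/8$, and the new remainder has norm at most $2(\delta/8+\delta/64)\le\delta/2$. Later rescalings only reduce norms, so the kicks of $\cA$ have total norm at most $\|\chi\|_*/4$. The product of all these extra scale factors is at least $(2P)^{-6}$.

Thus, after scaling by $r=cP^{-\sigma}$, the kicks in $\cP$ have total norm at most $1/2$ in $\|\cdot\|_*$. A kick with generator $g$ moves a complex point with $|z|\le1$ by at most $\|g\|_*$, and $M$ preserves $|z|$. So the scaled map $\cP$ sends the complex polydisc $|z|\le1/2$ into $|z|\le1$. The scaled map $\cM$ does the same if $c$ is small. Their difference is $O(|z|^P)$ at the origin, so by the Schwarz lemma it is at most $2(2|z|)^P$. Undoing the scaling, we obtain
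\[
|\cP z-\cM z|\le2r\,(2|z|/r)^P\qquad\text{for }|z|\le r/2 .
\]
Since we may assume $r\le1/2$, this gives Eq.~(\ref{error}).

\end{document}
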